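# Elliptic Pencils and the Conjecture of Bogomolov-Pop

Claude

*Autonomous unpublished manuscript*

## 1. Statement of Results

Birational anabelian geometry asks when a field can be recovered from its absolute Galois group. The first such theorems, from Neukirch and Uchida to Pop, concerned finitely generated fields and relied on their arithmetic. Bogomolov [Bog] proposed that in dimension at least two, geometry alone should suffice.

A **function field** is a finitely generated extension $F$ of an algebraically closed field $k$, and its **dimension** is its transcendence degree over $k$. We write $F^s$, $F^i$ and $\overline F$ for its separable, perfect and algebraic closures, and $G_F$ for its absolute Galois group. For two function fields $F|k$ and $F'|k'$, let $\operatorname{Isom}^i(F,F')$ be the set of isomorphisms $F^i\to F'^i$ modulo powers of Frobenius. Let $\operatorname{Isom}^{\operatorname{Out}}(G_F,G_{F'})$ be the set of continuous isomorphisms modulo inner automorphisms. Extending $\varphi:F^i\to F'^i$ to algebraic closures and sending $g$ to $\overline\varphi g\overline\varphi^{-1}$ defines a map
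$$\Phi:\operatorname{Isom}^i(F,F')\longrightarrow \operatorname{Isom}^{\operatorname{Out}}(G_F,G_{F'}).$$

**Theorem 1 (The Conjecture of Bogomolov-Pop over $\overline{\mathbb Q}$ and $\overline{\mathbb F}_p$).** *Let $F|k$ and $F'|k'$ be function fields of dimension at least $2$. If one of $k,k'$ is $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$, then $\Phi$ is a bijection.*

This is Theorem 1 of Silberstein [Sil]. The case of $\overline{\mathbb F}_p$ is due to Bogomolov-Tschinkel [BT1, BT2] and Pop [Pop2], and dimension at least three over $\overline{\mathbb Q}$ is due to Pop (see [Sil, §1]). Silberstein treated surfaces over $\overline{\mathbb Q}$. Starting from Pop's recognition of Parshin chains and geometric sets of divisors, he reconstructed intersection numbers, linear systems and a projective model.

Two recent preprints of OpenAI [OA1, OA2] prove stronger statements, for pro-$\ell$ abelian-by-central and mod-$\ell$ data over any algebraically closed field. They use flags of valuations, Pop's density theorem for inertia, a uniform bound on degrees of divisors, and an incidence construction. The first also uses Pop's global reconstruction theorem.

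We give one short proof of all cases of Theorem 1, using none of these tools. Its inputs are the textbook results listed in Section 2. It passes to open subgroups of $G_F$, so it does not yield the refinements in [OA1, OA2].

**Definition 2.** An isomorphism $\sigma:G_F\to G_{F'}$ is **divisorial** if there is a bijection $v\mapsto v'$ between the prime divisors of $F^s$ and those of $F'^s$ such that the decomposition groups satisfy $\sigma(D_v)=D_{v'}$.

Theorem 1 is the conjunction of the next two statements.

**Theorem 3 (The Local Theorem).** *Under the hypotheses of Theorem 1, every isomorphism $G_F\to G_{F'}$ is divisorial.*

**Theorem 4 (The Global Theorem).** *For function fields of dimension at least $2$ over arbitrary algebraically closed fields, $\Phi$ is injective, and its image consists of the classes of divisorial isomorphisms.*

The main difficulty is to recognize the fibrations of a variety in its Galois group. We do this by counting dimensions. The unramified $\ell$-adic characters that vanish on a given set of decomposition groups always come from a quotient of the Albanese variety. For the fibers of a pencil over an elliptic curve, they form a space of dimension two. The quotient on the other side of $\sigma$ is therefore an elliptic curve too, and the map to it is the matching pencil. Every rational pencil becomes elliptic on a double cover, so rational pencils correspond as well. The field structure is then read off from the affine group of the line.

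Several ingredients have antecedents. Quasi-prime divisors and their Galois-theoretic recognition are due to Pop [Pop1]; Section 3 derives what we need from a theorem of Koenigsmann. Reconstruction through rational subfields is the strategy of [BT1, Pop2]. Contracting divisors by a quotient of the Albanese variety is a device of Totaro [Tot]; see also [BPS]. Evaluating several functions at one exceptional divisor, and then slicing an additive relation, also appears in the last part of [OA2]. Proposition 18 is a relative of the rigidity theorem for curves in [HZ]. The contribution here is the dimension count of Theorem 14 and the short route that it opens.

## 2. Valuations and Classical Results

Throughout, $F|k$ has dimension $d$ and characteristic $p\ge 0$, and $\ell\neq p$ is a prime. When $p=0$, Frobenius means the identity, $p^n$ means $1$, and conditions about $p$-th powers are void. The group $F^\times/k^\times$ embeds in the free group of Weil divisors on a normal projective model. Hence $k^\times$ consists of the elements that are $\ell^n$-th powers for every $n$, and any isomorphism $F^i\to F'^i$ carries $k$ onto $k'$.

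We identify a valuation $v$ with its ring $\mathcal O_v$, and write $\mathfrak m_v$, $vF$ and $Fv$ for its maximal ideal, value group and residue field. The value of $f$ at $v$ is $f(v)\in Fv\cup\{\infty\}$. A **prime divisor** of $F$ is the valuation of a Weil prime divisor on some normal model. Equivalently, it is trivial on $k$ and its residue field has transcendence degree $d-1$. A prime divisor of an algebraic extension of $F$ is an extension of one of $F$; extensions to $F^i$ are unique. For a valuation of $F^s$, we write $T_v\subseteq D_v\subseteq G_F$ for the inertia and decomposition groups. For a valuation of $F$, these groups are defined up to conjugacy.

We use the following results.

**(A) Abhyankar's inequality** [EP, §3.4]. For any valuation $v$ of $F$, the group $vF/vk$ is torsion-free, $kv$ is algebraically closed, and
$$\dim_{\mathbb Q}\big((vF/vk)\otimes\mathbb Q\big)+\operatorname{trdeg}(Fv|kv)\le d.$$
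If equality holds, then $vF/vk$ and $Fv|kv$ are finitely generated.

**(B) Ramification theory** [EP, Ch. 5]. Let $v$ be a henselian valuation on a field $K\supseteq k$, with residue characteristic different from $\ell$. Let $S$ be a Sylow $\ell$-subgroup of $G_K$. Then $S\cap T_v\simeq\mathbb Z_\ell^r$, where $r=\dim_{\mathbb F_\ell}vK/\ell vK$, and $S/(S\cap T_v)$ is a Sylow $\ell$-subgroup of $G_{Kv}$. Since $K$ contains all roots of unity, $S\cap T_v$ is central in $S$.

**(C) F. K. Schmidt's theorem** [EP, §4.4]. Two henselian valuations on a field are comparable, provided that one of their residue fields is not separably closed.

**(D) Koenigsmann's theorem** [Koe], [EP, Theorem 5.4.3]. Suppose that a Sylow $\ell$-subgroup of $G_K$ is torsion-free, is not procyclic, and has nontrivial center. Then $K$ has a henselian valuation $v$ with $vK\ne\ell vK$ and residue characteristic different from $\ell$.

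**(E) Cohomological dimension** [Ser, II.2.2, II.4.2]. If $K|k$ has transcendence degree $n$, then $\operatorname{cd}_\ell G_K\le n$, with equality if $K|k$ is finitely generated. If $p>0$, then $\operatorname{cd}_pG_K\le1$. In particular, for $d\geq2$ the group $G_F$ determines $d$ and $p$.

**(F) The Albanese variety** [Lan], [Kol, §14]. Let $X$ be a normal projective variety over $k$. There is a universal rational map from $X$ to an abelian variety $A$, and its image generates $A$. The Weil divisor class group $\operatorname{Cl}(X)$ is an extension of a finitely generated group by $A^\vee(k)$.

**(G) Bertini's theorem**, in the form of Zariski and Matsusaka [FJ, §10.5]. Let $f,h\in F$ be algebraically independent over $k$, with $f$ not a $p$-th power. Then $k(h-cf)$ is algebraically closed in $F$ for all but finitely many $c\in k$.

## 3. The Local Theory: Prime Divisors

In this section $d\ge2$.

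**Definition 5.** A valuation $v$ of $F$, or an extension of it to $F^s$, is **quasi-prime** if

1. $Fv$ has characteristic $p$;
2. $vF\ne vk$ and $\operatorname{trdeg}(Fv|kv)=d-1$;
3. no nonzero convex subgroup of $vF$ lies in $vk$.

By (A), we then have $vF/vk\simeq\mathbb Z$, and $Fv|kv$ is a function field. A valuation satisfying (1) and (2) has a quasi-prime coarsening: divide $vF$ by the largest convex subgroup contained in $vk$. Prime divisors are quasi-prime. If $k$ is algebraic over its prime field, the converse holds, because (1) forces $v$ to be trivial on $k$.

**Lemma 6.** *If $v,w$ are quasi-prime valuations of $F^s$ and $D_v\subseteq D_w$, then $v=w$.*

*Proof.* Both valuations are henselian on the fixed field $K$ of $D_v$, and $Kv=Fv$ is not separably closed. By (C) they are comparable. If $u$ is a proper coarsening of a quasi-prime valuation, then by (3) the group $uF/uk$ is a proper quotient of $\mathbb Z$. It is torsion-free, hence zero, so $u$ is not quasi-prime. Thus $v=w$. ∎

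**Lemma 7.** *Let $v$ be quasi-prime and let $S$ be a Sylow $\ell$-subgroup of $D_v$. The center $Z$ of $S$ is $S\cap T_v\simeq\mathbb Z_\ell$, and $\operatorname{cd}(S/Z)=d-1$.*

*Proof.* By (B) and (E), it suffices to show that a Sylow $\ell$-subgroup of $G_{Fv}$ has trivial center. This subgroup is torsion-free by (E). It is not procyclic, since $(Fv)^\times/\ell$ is infinite. If its center were nontrivial, (D) would give a nontrivial henselian valuation $u$ on $Fv$ with residue characteristic different from $\ell$. By Hensel's lemma $1+\mathfrak m_u$ would be $\ell$-divisible, so it would consist of constants. This is impossible, because $\mathfrak m_u$ generates $Fv$ as a field. ∎

**Proposition 8.** *Let $\sigma:G_F\to G_{F'}$ be an isomorphism, where $F$ and $F'$ have dimension at least $2$. There is a bijection $v\mapsto v'$ between the quasi-prime valuations of $F^s$ and of $F'^s$ with $\sigma(D_v)=D_{v'}$.*

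*Proof.* By (E), $F'$ also has dimension $d$ and characteristic $p$. Fix a quasi-prime $v$, and let $K\subseteq F'^s$ be the fixed field of $\sigma(D_v)$. Let $S$ be a Sylow $\ell$-subgroup of $G_K$, with center $Z$. By Lemma 7 and (D), $K$ has a henselian valuation $w=w_\ell$ with $wK\ne\ell wK$ and residue characteristic different from $\ell$.

By (B), $S\cap T_w$ is a nontrivial subgroup of $Z\simeq\mathbb Z_\ell$. The quotient $S/(S\cap T_w)$ is a Sylow subgroup of $G_{Kw}$, so it is torsion-free by (E). Hence $S\cap T_w=Z$ and $\operatorname{cd}_\ell G_{Kw}=d-1$. It follows from (E) that $\operatorname{trdeg}(F'w|k'w)\ge d-1$. Also $wF'\ne wk'$, since otherwise $wK$ would be divisible. By (A), the restriction of $w$ to $F'$ satisfies condition (2).

Condition (1) is automatic if $p>0$. If $p=0$ and $w_\ell$ has residue characteristic $q>0$, use $w_q$ instead. It is comparable with $w_\ell$ by (C), so its residue characteristic is $0$ or $q$, and $q$ is excluded.

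Now extend to $F'^s$ and pass to the quasi-prime coarsening $v'$. Coarsening can only enlarge a decomposition group, so $\sigma(D_v)\subseteq D_{v'}$. The same argument for $\sigma^{-1}$ gives a quasi-prime $v''$ with $D_v\subseteq\sigma^{-1}(D_{v'})\subseteq D_{v''}$. By Lemma 6, $v''=v$, so $\sigma(D_v)=D_{v'}$. Lemma 6 and symmetry show that $v\mapsto v'$ is a well-defined bijection. ∎

*Proof of Theorem 3.* We may assume that $k'$ is algebraic over its prime field. By Proposition 8, it suffices to show that the same is true of $k$.

The bijection of Proposition 8 respects conjugacy, so it matches the quasi-prime valuations of $F$ with the prime divisors of $F'$. The latter form a countable set, since $F'$ is countable and each of them is a localization of a finitely generated $k'$-subalgebra.

Let $k_0$ be the algebraic closure of the prime field in $k$, and suppose that $t\in k\setminus k_0$. The $t$-adic valuation of $k_0(t)$ splits completely in the infinite Galois extension generated by the $\ell$-th roots of all $t-a$, for $a\in k_0^\times$. It therefore has uncountably many extensions $u$ to $k$.

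Fix a transcendence basis $x_1,\dots,x_d$ of $F|k$. For each $u$, take the Gauss extension to $k(x_1,\dots,x_d)$, compose it with the $\overline x_1$-adic valuation of its residue field, and extend to $F$. The value group contains the lexicographic product $uk\times\mathbb Z$ with finite index, so the resulting valuation is quasi-prime. It restricts to $u$ on $k$. Thus $F$ has uncountably many quasi-prime valuations, a contradiction. ∎

## 4. The Global Theory I: Unramified Characters and Abelian Varieties

From now on the constant fields are arbitrary algebraically closed fields, and $\ell\neq p$ is fixed. Let $L|k$ be a function field. A **character** is a continuous homomorphism to $\mathbb Q_\ell$.

**Definition 9.** Let $H(L)$ be the space of characters of $G_L$ that vanish on $T_v$ for every prime divisor $v$. For a set $\Sigma$ of prime divisors of $L$, put
$$\Sigma^\perp=\{\chi\in H(L)\mid \chi(D_v)=0\text{ for all }v\in\Sigma\}.$$

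Let $A$ be an abelian variety over $k$, with rational Tate module $V_\ell A$, and let $P\in A(L)$. Choose points $P_n\in A(L^s)$ with $P_0=P$ and $\ell P_{n+1}=P_n$. The **Kummer map** of $P$ is
$$\kappa_P:G_L\to V_\ell A,\qquad g\mapsto(gP_n-P_n)_n.$$
All torsion points of $A$ are defined over $k$, so $\kappa_P$ is a homomorphism independent of the choices. It is additive in $P$ and functorial in $A$ and $L$. It vanishes when $P$ is **constant**, that is, when $P\in A(k)$.

Let $\langle P\rangle$ be the smallest abelian subvariety $B\subseteq A$ with $P\in A(k)+B(L)$. Since $A$ is proper, $P$ has a reduction $P(v)\in A(Lv)$ at each prime divisor $v$.

**Lemma 10.**

1. *$\kappa_P(G_L)$ spans $V_\ell\langle P\rangle$.*
2. *$\kappa_P(T_v)=0$, and $\kappa_P(D_v)$ spans $V_\ell\langle P(v)\rangle$. In particular, $\kappa_P(D_v)=0$ if and only if $P(v)$ is constant.*
3. *If $P\in A(L)$ is the Albanese map of a normal projective model $X$, then $\lambda\mapsto\lambda\circ\kappa_P$ is an isomorphism $(V_\ell A)^*\to H(L)$.*

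*Proof.* (1) We may assume $\langle P\rangle=A$. View $P$ as a morphism $U\to A$ from a model of $L$. For large $n$ the sum map $U^n\to A$ is dominant. It defines a point $R\in A(M)$, where $M=k(U^n)$.

The Kummer map of the generic point of $A$ surjects onto the Tate module, because multiplication by $\ell^m$ is a connected Galois cover with group $A[\ell^m]$. The map $G_M\to G_{k(A)}$ has open image, so $\kappa_R(G_M)$ spans $V_\ell A$. By additivity, $\kappa_R$ takes values in the span of $\kappa_P(G_L)$.

(2) Reduction is the identity on the torsion of $A$. Hence $\kappa_P|_{D_v}$ is the composite of the surjection $D_v\to G_{Lv}$ with $\kappa_{P(v)}$. Apply (1) to $Lv$.

(3) The map lands in $H(L)$ by (2), and is injective by (1). By Kummer theory, the homomorphisms $G_L\to\mathbb Z/\ell^n$ unramified along the divisors of $X$ correspond to the classes $f\in L^\times/L^{\times\ell^n}$ with $\operatorname{div}f=\ell^nD$ for some $D$. Sending $f$ to $[D]$ identifies them with $\operatorname{Cl}(X)[\ell^n]$. In the limit, $\dim H(L)$ is at most the rank of the Tate module of $\operatorname{Cl}(X)$. This rank is $2\dim A$ by (F). ∎

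**Proposition 11.** *For any set $\Sigma$ of prime divisors of $L$, there are an abelian variety $Q$ over $k$ and a point $P\in Q(L)$ such that*
$$\Sigma^\perp=(V_\ell Q)^*\circ\kappa_P\qquad\text{and}\qquad\dim\Sigma^\perp=2\dim Q.$$
*Moreover, $\Sigma^\perp$ vanishes on $D_v$ if and only if $P(v)$ is constant.*

*Proof.* Let $R\in A(L)$ be the Albanese map, and let $B\subseteq A$ be the sum of the abelian subvarieties $\langle R(v)\rangle$ for $v\in\Sigma$. By Lemma 10, $\Sigma^\perp$ consists of the characters $\lambda\circ\kappa_R$ with $\lambda(V_\ell B)=0$. Take $Q=A/B$, and let $P$ be the image of $R$. The last assertion is Lemma 10(2). ∎

**Definition 12.** A **pencil** on $L$ is a subfield $E\supseteq k$ of dimension one that is algebraically closed in $L$. A prime divisor of $L$ is **vertical** for $E$ if it is nontrivial on $E$, and $\mathcal V(E)$ is the set of these. For nonconstant $x$, we write $\mathcal V(x)$ for the set of $v$ with $x(v)\in\mathbb P^1(k)$. We call $x$ **general** if $k(x)$ is a pencil; then $\mathcal V(x)=\mathcal V(k(x))$.

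A pencil is determined by its vertical divisors. Indeed, if $x,y$ are algebraically independent, complete them to a transcendence basis and extend the $x$-adic valuation to $L$. The result lies in $\mathcal V(x)$ but not in $\mathcal V(y)$.

For a pencil $E$, the map $G_L\to G_E$ is surjective, so we may regard $H(E)$ as a subspace of $H(L)$. It equals $H^1(C,\mathbb Q_\ell)$, where $C$ is the smooth projective curve with function field $E$.

**Proposition 13.** *For every pencil $E$ we have $\mathcal V(E)^\perp=H(E)$. In particular, $\dim\mathcal V(E)^\perp$ is twice the genus of $E$.*

*Proof.* The characters in $H(E)$ come from an $E$-point of the Jacobian of $C$, which has constant reduction at every vertical divisor. So $H(E)\subseteq\mathcal V(E)^\perp$ by Lemma 10.

Conversely, take $P\in Q(L)$ as in Proposition 11 for $\Sigma=\mathcal V(E)$. Choose a normal model $U$ of $L$ on which $\pi:U\to C$ and $P:U\to Q$ are morphisms. Every irreducible component of a closed fiber of $\pi$ is a vertical divisor, so $P$ contracts it to a point. The image of $(\pi,P):U\to C\times Q$ thus has finite fibers over $C$, and has dimension one. Hence $P$ is algebraic over $E$, so $P\in Q(E)$ and $\mathcal V(E)^\perp\subseteq H(E)$. ∎

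## 5. The Global Theory II: Pencils and Their Fibers

In this section and the next, $F$ and $F'$ have dimension at least $2$, and $\sigma:G_F\to G_{F'}$ is divisorial. By (E), the two fields have the same characteristic.

For a finite extension $L\subseteq F^s$ of $F$, let $L'$ be the fixed field of $\sigma(G_L)$. The restriction $G_L\to G_{L'}$ is again divisorial. By Lemma 6,
$$(gv)'=\sigma(g)v'\qquad(g\in G_F).$$
So $v\mapsto v'$ induces a bijection between the prime divisors of $L$ and of $L'$, compatibly with restriction to $F$ and $F'$.

By Lemma 7, a character of $G_L$ vanishes on $T_v$ exactly when it vanishes on the center of a Sylow $\ell$-subgroup of $D_v\cap G_L$. Therefore $\sigma$ identifies $H(L)$ with $H(L')$. It also identifies $\Sigma^\perp$ with $\Sigma'^\perp$, where $\Sigma'=\{v'\mid v\in\Sigma\}$.

**Theorem 14 (The Pencil Theorem).** *For every general $x\in F$ there is a general $x'\in F'$ with $\mathcal V(x)'=\mathcal V(x')$.*

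*Proof.* A general element is not a $p$-th power, so $F|k(x)$ is a regular extension. A Weierstrass equation gives a separable quadratic extension $E|k(x)$ of genus one. By regularity, $E$ is a pencil on $L=FE$.

Put $\Sigma=\mathcal V(E)$; it consists of all extensions to $L$ of the members of $\mathcal V(x)$. By Proposition 13, $\Sigma^\perp=H(E)$ has dimension two. By Lemma 10(2), applied to the generic point of the elliptic curve, $\Sigma^\perp$ vanishes on $D_v$ only for $v\in\Sigma$.

Both properties pass to $\Sigma'$. Apply Proposition 11 to $\Sigma'$, obtaining $P\in Q(L')$. Since $2\dim Q=2$, the variety $Q$ is an elliptic curve, and $P$ is nonconstant. Let $E'$ be the algebraic closure in $L'$ of the field generated by $P$ over $k'$. It is a pencil, and
$$\Sigma'=\{v'\mid P(v')\text{ is constant}\}=\mathcal V(E').$$

The set $\Sigma'$ is stable under $\operatorname{Gal}(L'|F')$, and a pencil is determined by its vertical divisors. Hence $E'$ is stable as well. Its subfield of invariants $R=E'\cap F'$ is a pencil on $F'$ with $\mathcal V(R)=\mathcal V(x)'$. By Proposition 13,
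$$H(R)=\mathcal V(R)^\perp\simeq\mathcal V(x)^\perp=0.$$
So $R$ has genus zero, that is, $R=k'(x')$. ∎

**Proposition 15.** *For $x,x'$ as in Theorem 14, there is a bijection $\alpha_x:\mathbb P^1(k)\to\mathbb P^1(k')$ such that*
$$x'(v')=\alpha_x(x(v))\qquad\text{for all }v\in\mathcal V(x).$$

*Proof.* Let $N$ be the kernel of $G_F\to G_{k(x)}$, and let $N'$ be the kernel of $G_{F'}\to G_{k'(x')}$. We first show that $\sigma(N)=N'$.

Let $L|F$ be finite and Galois. Let $E$ be the algebraic closure of $k(x)$ in $L$, and $E'$ that of $k'(x')$ in $L'$. These are Galois over $k(x)$ and $k'(x')$ respectively, and $\mathcal V(E)'=\mathcal V(E')$. By Proposition 13, $\sigma$ identifies $H(E)$ with $H(E')$, compatibly with the conjugation actions of $G_F$ and $G_{F'}$. In particular, $E$ and $E'$ have the same genus $\gamma$, and $\gamma\geq 2$ for all sufficiently large $L$.

For such $L$, the group $\operatorname{Gal}(E|k(x))$ acts faithfully on $H(E)$. Otherwise, by the Lefschetz formula, the graph of a nontrivial automorphism would meet the diagonal with intersection number $2-2\gamma<0$. The same holds for $E'$. Thus $\sigma$ matches the kernels of $G_F\to\operatorname{Gal}(E|k(x))$ and $G_{F'}\to\operatorname{Gal}(E'|k'(x'))$. Intersecting over $L$ gives $\sigma(N)=N'$.

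Now let $v\in\mathcal V(x)$ and $a=x(v)$. Then $D_v$ maps into a decomposition group $I_a\subseteq G_{k(x)}$ at $a$. The characters of $I_a$ are the multiples of the Kummer character of a local parameter $t$ at $a$. That character is nonzero on $D_v$, because $v(t)$ is a nonzero element of $vF\simeq\mathbb Z$. So a character of $G_F/N=G_{k(x)}$ vanishes on $D_v$ exactly when it is unramified at $a$.

For $a\ne b$, some Kummer character is ramified at $a$ and not at $b$. Hence, for $v,w\in\mathcal V(x)$, we have $x(v)=x(w)$ if and only if the same characters of $G_F/N$ vanish on $D_v$ and on $D_w$. This condition is preserved by $\sigma$. Every point of either projective line is the value at some vertical divisor, so we obtain $\alpha_x$. ∎

From now on we normalize $x'$, by a Möbius transformation, so that **$\alpha_x$ fixes $0$, $1$ and $\infty$**. Applying the same construction to $\sigma^{-1}$ shows that $x\mapsto x'$ is a bijection between the general elements of $F$ and those of $F'$. Moreover, $k(x)=k(y)$ if and only if $k'(x')=k'(y')$.

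## 6. The Global Theory III: Points and the Field Structure

For nonconstant $z_1,\dots,z_n\in F^i$, let $Y(z_1,\dots,z_n)\subseteq\mathbb P^1(k)^n$ be the set of $k$-points of the Zariski closure of their image.

**Lemma 16.** $Y(z_1,\dots,z_n)=\{(z_1(v),\dots,z_n(v))\mid v\in\mathcal V(z_1)\cap\dots\cap\mathcal V(z_n)\}.$

*Proof.* After a finite purely inseparable extension, we may assume that all $z_j$ lie in $F$. Choose a normal projective model $X$ on which they define a morphism. Its image is the Zariski closure in question. Every prime divisor has a center on $X$, which gives one inclusion. Conversely, every closed point of $X$ is the center of a prime divisor: take a component of the exceptional divisor of its normalized blowup. ∎

With Proposition 15, this gives, for general $z_1,\dots,z_n$,
$$(\alpha_{z_1}\times\dots\times\alpha_{z_n})\,Y(z_1,\dots,z_n)=Y(z_1',\dots,z_n').\tag{$*$}$$

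Let $\Gamma(k)$ be the group of permutations of $\mathbb P^1(k)$ of the form $t\mapsto\mu(t^{p^n})$, with $\mu\in\operatorname{PGL}_2(k)$ and $n\in\mathbb Z$. Those that fix $0$, $1$ and $\infty$ are the powers of Frobenius.

**Lemma 17.** *A permutation of $\mathbb P^1(k)$ with Zariski closed graph lies in $\Gamma(k)$.*

*Proof.* The graph contains an irreducible curve $C$. This curve surjects onto the first factor, so it is the whole graph. Both projections $s,t:C\to\mathbb P^1$ are bijective, hence purely inseparable. So $k(C)=k(s^{1/p^m})=k(t^{1/p^n})$ for some $m,n$, and these two generators differ by a Möbius transformation. ∎

Fix a general $x\in F$, which exists by (G), and put $\tau=\alpha_x$. Let $\Lambda$ be the set of general elements of $F$ outside $k(x)$. If $f\in F\setminus k(x)$, then $f-cx\in\Lambda$ for almost all $c\in k$, by (G). Since $F\ne k(x)$, it follows that $\Lambda$ generates $F$ over $k$. Likewise, $\{y'\mid y\in\Lambda\}$ is the set of general elements of $F'$ outside $k'(x')$, and generates $F'$ over $k'$.

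**Proposition 18.** *The map $\tau$ restricts to a field isomorphism $k\to k'$. For every $y\in\Lambda$, the map $\alpha_y\tau^{-1}$ is a power of Frobenius.*

*Proof.* Fix $y\in\Lambda$. For all $c$ in a cofinite subset $C\subseteq k^\times$, the element $z=y-cx$ is general. For $b\in k$, the fiber of $Y(x,y,z)$ over $z=b$ is the graph of the affine map $\mu(t)=ct+b$ on $\mathbb P^1(k)$. By $(*)$, the graph of $\alpha_y\mu\tau^{-1}$ is a fiber of $Y(x',y',z')$, so it is closed. Lemma 17 gives
$$\alpha_y\,\mu\,\tau^{-1}\in\Gamma(k')\qquad\text{for every affine $\mu$ with slope in $C$.}$$

Every invertible affine map $\nu$ can be written as $\mu_1^{-1}\mu_2$, where both slopes lie in $C$. Therefore $\tau\nu\tau^{-1}\in\Gamma(k')$, and this map fixes $\infty$. If $p>0$, its Frobenius exponent defines a homomorphism from the affine group of $k$ to $\mathbb Z$. This homomorphism is zero, since $k^\times$ is divisible and translations have finite order. So in every characteristic $\tau\nu\tau^{-1}$ is affine.

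If $\nu(t)=ct$, then $\tau\nu\tau^{-1}$ fixes $0$ and sends $1$ to $\tau(c)$. Hence $\tau(ct)=\tau(c)\tau(t)$. If $\nu(t)=t+b$ with $b\ne0$, then $\tau\nu\tau^{-1}$ has no fixed point in $k'$, so it is the translation by $\tau(b)$. Hence $\tau(t+b)=\tau(t)+\tau(b)$.

Finally, for any affine $\mu$ with slope in $C$, the map $\alpha_y\tau^{-1}=(\alpha_y\mu\tau^{-1})(\tau\mu^{-1}\tau^{-1})$ lies in $\Gamma(k')$. It fixes $0$, $1$ and $\infty$, so it is a power of Frobenius. ∎

**Proposition 19.** *There is an isomorphism $\varphi:F^i\to F'^i$ carrying each prime divisor $v$ to $v'$.*

*Proof.* By Proposition 18, for each $y\in\Lambda$ there is a Frobenius twist $y^*\in F'^i$ of $y'$ with
$$y^*(v')=\tau(y(v))\qquad\text{for all }v\in\mathcal V(y).$$
By Lemma 16, $\tau$ maps $Y(y_1,\dots,y_n)$ onto $Y(y_1^*,\dots,y_n^*)$ for any $y_1,\dots,y_n\in\Lambda$. So a polynomial over $k$ vanishes at $(y_1,\dots,y_n)$ if and only if its transform by $\tau$ vanishes at $(y_1^*,\dots,y_n^*)$. Therefore $\tau$ and $y\mapsto y^*$ define an embedding $F\to F'^i$, which extends to $\varphi:F^i\to F'^i$. The image of $\varphi$ is perfect and contains $k'$ and every $y'$, so $\varphi$ is surjective.

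Let $v$ be a prime divisor of $F$, and put $w=\varphi^{-1}(v')$. For $y\in\Lambda$, the equality $y(v)=0$ implies $y(w)=0$. Suppose that $w\ne v$. By approximation, there is $f\in F$ with $v(f)=1$ and $w(f)<0$; in particular, $f$ is not a $p$-th power. The nonzero ideal $\mathfrak m_v\cap\mathfrak m_w$ of $\mathcal O_v\cap\mathcal O_w$ generates $F$ as a field, so it contains some $h$ algebraically independent of $f$.

By (G), $y=h-cf$ is general for almost all $c$, and it lies in $k(x)$ for at most one $c$. So $y\in\Lambda$ for some $c\ne0$. But then $y(v)=0$ and $y(w)=\infty$, a contradiction. ∎

## 7. The Proof of the Conjecture of Bogomolov-Pop

**Lemma 20 (Rigidity).** *Let $F$ be a function field of positive dimension. An automorphism $\theta$ of $F^i$ that fixes every prime divisor is a power of Frobenius.*

*Proof.* We have $\theta(k)=k$. Let $f\in F^i$ be nonconstant. For $a\in\mathbb P^1(k)$, we have $f(v)=a$ if and only if $(\theta f)(v)=\theta(a)$. By Lemma 16, $Y(f,\theta f)$ is the graph of $\theta$ on $\mathbb P^1(k)$. By Lemma 17, $\theta$ acts on $k$ as $t\mapsto t^{p^n}$ for some $n$, which does not depend on $f$. The pair $(f,\theta f)$ satisfies the equation of this graph, so $\theta f=f^{p^n}$. ∎

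*Proof of Theorem 4.* An isomorphism $\varphi:F^i\to F'^i$ carries $k$ to $k'$, so it induces a divisorial isomorphism of Galois groups. By Lemma 6, the outer class of that isomorphism determines the action of $\varphi$ on prime divisors. By Lemma 20, this action determines $\varphi$ up to Frobenius. So $\Phi$ is injective.

Conversely, let $\sigma$ be divisorial. For each finite Galois extension $L|F$, apply Proposition 19 to $\sigma:G_L\to G_{L'}$. We obtain an isomorphism $\varphi_L:L^i\to L'^i$ inducing $v\mapsto v'$. For $g\in G_F$, the automorphism $\varphi_L^{-1}\sigma(g)^{-1}\varphi_L\,g$ of $L^i$ fixes every prime divisor and is the identity on $k$. By Lemma 20 it is the identity, so
$$\varphi_L\circ g=\sigma(g)\circ\varphi_L.$$

If $M\supseteq L$ is also finite and Galois over $F$, this equivariance shows that $\varphi_M$ maps $L^i$ onto $L'^i$. By Lemma 20, its restriction agrees with $\varphi_L$ up to Frobenius. Twist each $\varphi_L$ so that it restricts to $\varphi_F$ on $F^i$. The $\varphi_L$ are then compatible, and their union is an isomorphism $\overline\varphi:\overline F\to\overline{F'}$ extending $\varphi_F$, with $\sigma(g)=\overline\varphi g\overline\varphi^{-1}$. Thus the class of $\sigma$ is $\Phi(\varphi_F)$. ∎

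Theorem 1 now follows from Theorems 3 and 4.

## 8. Application: Outer Automorphism Groups

Let $F$ be a function field of dimension at least $2$ over $\overline{\mathbb Q}$. Theorem 1 gives $\operatorname{Out}(G_F)\simeq\operatorname{Aut}(F)$. Suppose that $F$ has no nontrivial automorphism over $\overline{\mathbb Q}$. Then $\operatorname{Aut}(F)$ embeds in $G_{\mathbb Q}$, and its image is open because a model of $F$ is defined over a number field. So $\operatorname{Out}(G_F)$ is isomorphic to the absolute Galois group of a number field, as observed in [Sil].

## References

[Bog] F. Bogomolov, *On two conjectures in birational algebraic geometry*, in Algebraic Geometry and Analytic Geometry (Tokyo, 1990), Springer, 1991.

[BPS] F. Bogomolov, A. Pirutka and A. M. Silberstein, *Families of disjoint divisors on varieties*, arXiv:1504.05534.

[BT1] F. Bogomolov and Yu. Tschinkel, *Reconstruction of function fields*, Geom. Funct. Anal. 18 (2008).

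[BT2] F. Bogomolov and Yu. Tschinkel, *Reconstruction of higher-dimensional function fields*, Mosc. Math. J. 11 (2011).

[EP] A. J. Engler and A. Prestel, *Valued Fields*, Springer, 2005.

[FJ] M. Fried and M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

[HZ] E. Hrushovski and B. Zilber, *Zariski geometries*, J. Amer. Math. Soc. 9 (1996).

[Koe] J. Koenigsmann, *Encoding valuations in absolute Galois groups*, in Valuation Theory and Its Applications II, Fields Inst. Commun. 33, 2003.

[Kol] J. Kollár, *What determines a variety?*, arXiv:2002.12424.

[Lan] S. Lang, *Abelian Varieties*, Interscience, 1959; and *Fundamentals of Diophantine Geometry*, Springer, 1983, Ch. 6.

[OA1] OpenAI, *The Bogomolov-Pop reconstruction theorem*, preprint, September 2026, github.com/openai/math.

[OA2] OpenAI, *Reconstruction of function fields from mod-$\ell$ Milnor K-theory*, preprint, October 2026, github.com/openai/math.

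[Pop1] F. Pop, *Pro-$\ell$ abelian-by-central Galois theory of prime divisors*, Israel J. Math. 180 (2010).

[Pop2] F. Pop, *On the birational anabelian program initiated by Bogomolov I*, Invent. Math. 187 (2012).

[Ser] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[Sil] A. M. Silberstein, *Anabelian intersection theory I: The conjecture of Bogomolov-Pop and applications*, arXiv:1211.4608.

[Tot] B. Totaro, *The topology of smooth divisors and the arithmetic of abelian varieties*, Michigan Math. J. 48 (2000).
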